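\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{restated}[1]
  {\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\stsys}{stsys}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

\title{Stable systolic inequalities from Minkowski's first theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.~Bangert and M.~Katz bounded a product of stable systoles of a compact
Riemannian manifold in terms of its stable $k$-systole, whenever cup
products of the corresponding degrees span a nonzero $H^k(X,\RR)$. Their
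proof rests on W.~Banaszczyk's transference theorem for arbitrary norms.
We give a short proof, by induction on the number of factors, which needs
nothing from the geometry of numbers beyond Minkowski's first theorem in
euclidean space. It yields a stronger inequality: all logarithmic factors
and one of the Betti numbers disappear, and the constant is a multinomial
coefficient.
\end{abstract}

\maketitle

\section{Introduction}

The stable $k$-systole of a compact Riemannian manifold $(X,g)$ measures
how much volume a real $k$-cycle needs in order to represent a nonzero
integral class. A nonvanishing cup product forces the stable systoles of
different dimensions to satisfy inequalities that hold for every metric.
V.~Bangert and M.~Katz \cite{BK} proved such an inequality for products of
any length, with explicit dependence on the Betti numbers, see
\eqref{eq:BK} below.

Their argument requires a whole spanning set of integral cohomology classes
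of small comass, and obtains it from a deep theorem of W.~Banaszczyk
\cite{Ban}. The purpose of this paper is to show that no spanning set is
needed. We remove one factor of the cup product at a time, and each step
uses just a shortest vector in a suitable euclidean lattice and a shortest
vector in its dual.

We first fix the invariants. The volume of a real Lipschitz $k$-chain
$z=\sum_i a_i\sigma_i$ in $X$ is $\vol_k(z)=\sum_i|a_i|\vol_k(\sigma_i)$,
where $\vol_k(\sigma_i)$ is the volume of the standard simplex $\Delta^k$
with respect to $\sigma_i^*g$. We write
\[
L_k\subset H_k(X,\RR),\qquad L^k\subset H^k(X,\RR)
\]
for the images of $H_k(X,\ZZ)$ and $H^k(X,\ZZ)$, and call their elements
\emph{integral}. Both are lattices of rank $b_k=\dim H_k(X,\RR)$.

\begin{definition}
For $h\in H_k(X,\RR)$, the \emph{stable norm} is
$\|h\|=\inf_z\vol_k(z)$, where $z$ runs through the real Lipschitz cycles
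in the class $h$. For $k\ge1$ with $b_k>0$, the \emph{stable $k$-systole}
is
\[
\stsys_k(g)=\min\{\|h\| \mid h\in L_k\setminus\{0\}\}.
\]
\end{definition}

\section{Statement of main results}

Throughout, $k_1,\dots,k_m$ are positive integers with sum $k$.
M.~Gromov \cite[7.4.C]{Gro1} bounded $\prod_j\stsys_{k_j}(g)$ by a multiple
of the total volume when the fundamental cohomology class is a product of
classes of these degrees. Bangert and Katz \cite[Theorem~2.1]{BK} proved,
under the hypothesis of Theorem~\ref{thm:main} below, that
\begin{equation}\label{eq:BK}
\prod_{j=1}^m\stsys_{k_j}(g)\le
C(k)\Big(\prod_{j=1}^m b_{k_j}(1+\log b_{k_j})\Big)\stsys_k(g),
\end{equation}
where $C(k)$ depends on $k$ alone. We prove this in the following stronger
form.

\begin{theorem}\label{thm:main}
Let $(X,g)$ be a compact Riemannian manifold. Suppose that
$H^k(X,\RR)\ne0$, and that the products $\alpha_1\cup\dots\cup\alpha_m$
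with $\alpha_j\in H^{k_j}(X,\RR)$ span $H^k(X,\RR)$. Then
\[
\prod_{j=1}^m\stsys_{k_j}(g)\le
\frac{k!}{k_1!\cdots k_m!}\;b_{k_1}\cdots b_{k_{m-1}}\,\stsys_k(g).
\]
\end{theorem}

The hypothesis forces $b_{k_j}\ge1$ for all $j$, so \eqref{eq:BK} follows
with $C(k)=k!$. The degrees can be listed in any order, so the omitted
Betti number may be taken to be the largest. In particular, the dependence
on the Betti numbers in \eqref{eq:BK} is not optimal, a point left open in
\cite[Section~2]{BK}.

The theorem of Banaszczyk behind \eqref{eq:BK} is the estimate
\begin{equation}\label{eq:Ban}
\lambda_1(L)\,\lambda_b(L^*)\le C\,b\,(1+\log b)
\end{equation}
for the successive minima of a lattice $L$ in an arbitrary $b$-dimensional
normed space and of its dual. Its proof \cite{Ban} combines Fourier
analysis of Gaussian measures on lattices, Talagrand's majorizing measure
theorem, and Pisier's bound for the $K$-convexity constant. Later work on
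products of arbitrary length also goes through transference.
T.~Goodwillie, J.~Hebda and M.~Katz \cite{GHK} follow the scheme of
\cite{BK} with a sharper comass estimate for $2$-forms. A.~Kumar \cite{Ku}
replaces $\lambda_b$ by a covering radius modulo an integer, and bounds it
in high rank by Banaszczyk's results. The recent bound
$O(b\sqrt{\log b})$ for the flatness constant \cite{LRR} lowers the power
of the logarithm in \eqref{eq:Ban} but does not remove it. Our proof uses
no estimate for $\lambda_b$ or for a covering radius, not even in euclidean
space.

The closest earlier arguments concern two factors. J.~Hebda
\cite[Proposition~6]{H} treated complementary dimensions by passing to the
$L^2$-norm, where Minkowski's theorem suffices; see also \cite{HK}. Bangert
and Katz \cite[Theorem~2.2 and Section~5]{BK} extended this to any integral
class $h$ for which the cap product with $h$ is injective, by taking
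$L^2$-norms along a cycle representing $h$. Our inductive step is modelled
on their proof. To dispense with injectivity we pass to the image of a
lattice homomorphism and its dual, a familiar device for tensor products of
two lattices, cf.\ \cite[1.2]{An}. What we add is the following condition
on a \emph{real} homology class. Unlike integrality, it survives the
inductive step, and so allows the two-factor argument to be iterated.

\begin{definition}
A class $h\in H_k(X,\RR)$ is \emph{admissible for $(k_1,\dots,k_m)$} if
the Kronecker products
\[
[h,\alpha_1\cup\dots\cup\alpha_m],\qquad \alpha_j\in L^{k_j},
\]
are all integers and are not all zero.
\end{definition}

\begin{theorem}\label{thm:real}
Let $(X,g)$ be a compact Riemannian manifold, and let $h\in H_k(X,\RR)$ be
admissible for $(k_1,\dots,k_m)$. Then
\[
\prod_{j=1}^m\stsys_{k_j}(g)\le
\frac{k!}{k_1!\cdots k_m!}\;b_{k_1}\cdots b_{k_{m-1}}\,\|h\|.
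\]
\end{theorem}

Theorem~\ref{thm:main} is the case of a shortest nonzero integral class
$h$. The case $m=2$ contains \cite[Theorem~2.2]{BK}, and shows that the cap
product there need only be nonzero. For a single systole, the next estimate
is proved in \cite[Section~8]{BK} with $b_p(1+\log b_p)$ in place of $b_p$,
and a separate argument there removes the logarithm when $m=3$. We obtain
it without the logarithm for all $m$.

\begin{corollary}\label{cor:single}
Let $(X,g)$ be a closed orientable Riemannian manifold of dimension $n=mp$,
on which some product of $m$ classes from $H^p(X,\RR)$ is nonzero. Then
\[
\stsys_p(g)^m\le\frac{n!}{(p!)^m}\;b_p^{\,m-1}\vol_n(g).
\]
\end{corollary}

Section~\ref{sec:prelim} recalls two standard dualities and proves two
elementary inequalities for forms. Theorem~\ref{thm:real} is proved in
section~\ref{sec:proof}, and Theorem~\ref{thm:main} and
Corollary~\ref{cor:single} are deduced from it in
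section~\ref{sec:integral}.

\section{Some preliminaries on classes and forms}\label{sec:prelim}

By de Rham's theorem we represent real cohomology classes by smooth closed
forms, and we use the same letter for a closed form and its class. The
Kronecker product $[\ ,\ ]$ is then integration, and $\cup$ is the wedge
product. The Kronecker product makes $H_p(X,\RR)$ and $H^p(X,\RR)$ dual
vector spaces, so the cap product is determined by
\[
[h\cap\alpha,\beta]=[h,\alpha\cup\beta].
\]

Cup products of integral classes are integral. By the universal coefficient
theorem, every homomorphism $H_p(X,\ZZ)\to\ZZ$ comes from $H^p(X,\ZZ)$.
Hence $L_p$ and $L^p$ are dual lattices. In particular, for
$x\in H_p(X,\RR)$,
\begin{equation}\label{eq:lattices}
x\in L_p\quad\Longleftrightarrow\quad
[x,\alpha]\in\ZZ\ \text{ for all }\alpha\in L^p.
\end{equation}

The \emph{comass} $\|\omega\|_\infty$ of a $p$-form is the supremum of
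$|\omega(e_1,\dots,e_p)|$ over all orthonormal $p$-frames tangent to $X$.
As in \cite{BK}, we use the classical dual description of the stable norm,
see \cite[4.10]{Fe} or \cite[4.35]{Gro2}: for $x\in H_p(X,\RR)$,
\begin{equation}\label{eq:comass}
\|x\|=\sup\{[x,\omega]\mid \omega\text{ a closed $p$-form},\
\|\omega\|_\infty\le1\}.
\end{equation}

Next we define the $L^2$-seminorm along a real Lipschitz $k$-cycle
$z=\sum_i a_i\sigma_i$, following \cite[Section~5]{BK}. Each $\sigma_i$ is
differentiable almost everywhere. Let $S_i\subset\Delta^k$ be the set where
its differential exists and is injective, so that $g_i=\sigma_i^*g$ is a
scalar product at each point of $S_i$. For a $p$-form $\omega$ on $X$, let
$|\sigma_i^*\omega|^2$ be the sum of the squares of the $\binom kp$
coefficients of $\sigma_i^*\omega$ in a $g_i$-orthonormal basis, and put
\[
|\omega|_z^2=\sum_i|a_i|\int_{S_i}|\sigma_i^*\omega|^2\,d\!\vol_{g_i}.
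\]
This is a positive semidefinite quadratic form in $\omega$.

\begin{lemma}\label{lem:forms}
If $\omega$ is a $p$-form and $\pi$ is a $(k-p)$-form on $X$, then
\[
|\omega|_z^2\le\binom kp\vol_k(z)\,\|\omega\|_\infty^2
\qquad\text{and}\qquad
\Big|\int_z\omega\wedge\pi\Big|\le|\omega|_z\,|\pi|_z.
\]
\end{lemma}

\begin{proof}
Work in a $g_i$-orthonormal basis at a point of $S_i$. Each coefficient
$\omega_I$ of $\sigma_i^*\omega$ satisfies
$|\omega_I|\le\|\omega\|_\infty$, which gives the first inequality. The
single coefficient of $\sigma_i^*(\omega\wedge\pi)$ is
$\sum_I\pm\,\omega_I\pi_{I^c}$, whose absolute value is at most
$|\sigma_i^*\omega|\,|\sigma_i^*\pi|$. Outside $S_i$ this $k$-form vanishes
almost everywhere. Integrating, summing with the weights $|a_i|$ and
applying the Cauchy--Schwarz inequality gives the second.
\end{proof}

\section{Minkowski's inequality and proof of Theorem~\ref{thm:real}}
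\label{sec:proof}

Let $\Lambda$ be a lattice of covolume $D$ in a euclidean space $W$ of
dimension $r\ge1$, and let $\lambda_1(\Lambda)$ be the least length of a
nonzero vector of $\Lambda$. Minkowski's first theorem
\cite[Chapter~III]{C} says that a compact convex set, symmetric about the
origin and of volume at least $2^rD$, contains a nonzero vector of
$\Lambda$. Applied to a cube, it gives
$\lambda_1(\Lambda)\le\sqrt r\,D^{1/r}$. The dual lattice
$\Lambda^*=\{\xi\in W^*\mid\xi(\Lambda)\subset\ZZ\}$ has covolume $1/D$,
and therefore
\begin{equation}\label{eq:Mink}
\lambda_1(\Lambda)\,\lambda_1(\Lambda^*)\le r.
\end{equation}

\begin{restated}{Theorem \ref{thm:real}}
Let $(X,g)$ be a compact Riemannian manifold, and let $h\in H_k(X,\RR)$ be
admissible for $(k_1,\dots,k_m)$. Then
\[
\prod_{j=1}^m\stsys_{k_j}(g)\le
\frac{k!}{k_1!\cdots k_m!}\;b_{k_1}\cdots b_{k_{m-1}}\,\|h\|.
\]
\end{restated}

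\begin{proof}[Proof of Theorem \ref{thm:real}]
We use induction on $m$. If $m=1$, then $h\in L_k\setminus\{0\}$ by
\eqref{eq:lattices}, so $\stsys_k(g)\le\|h\|$.

Let $m\ge2$, $p=k_1$ and $q=k-p$. Fix a real Lipschitz cycle $z$
representing $h$, and put
\[
A=\Big(\binom kp\vol_k(z)\Big)^{1/2},\qquad
B=\frac{q!}{k_2!\cdots k_m!}\prod_{j=2}^{m-1}b_{k_j}.
\]
By Lemma~\ref{lem:forms} we have $|\cdot|_z\le A\,\|\cdot\|_\infty$ both on
$p$-forms and on $q$-forms.

\smallskip
\emph{Step 1: a euclidean lattice.}
For each product $\beta=\alpha_2\cup\dots\cup\alpha_m$ with
$\alpha_j\in L^{k_j}$, define $x_\beta\in H_p(X,\RR)$ by
\[
[x_\beta,\alpha]=[h,\alpha\cup\beta]\qquad
\text{for all }\alpha\in H^p(X,\RR).
\]
By admissibility and \eqref{eq:lattices}, the classes $x_\beta$ lie in
$L_p$ and are not all zero. So they generate a subgroup
$\Lambda\subset L_p$ which is a lattice in its real span $W$, and
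$1\le\dim W\le b_p$.

A closed $p$-form $\omega$ defines a functional $\bar\omega\in W^*$ by
$\bar\omega(x)=[x,\omega]$, and every element of $W^*$ arises in this way.
Give $W^*$ the quotient seminorm
\[
|\xi|_E=\inf\{|\omega|_z\mid\omega\text{ closed},\ \bar\omega=\xi\}.
\]
This is a norm. Indeed, if $\xi\ne0$, choose $\beta$ with
$\xi(x_\beta)\ne0$ and a closed form $\pi$ representing $\beta$. Every
$\omega$ with $\bar\omega=\xi$ satisfies
$|\xi(x_\beta)|=|\int_z\omega\wedge\pi|\le|\omega|_z|\pi|_z$, so
$|\xi|_E>0$. Moreover, taking infima in the parallelogram law for
$|\cdot|_z$ gives
\[
|\xi+\eta|_E^2+|\xi-\eta|_E^2\le2|\xi|_E^2+2|\eta|_E^2,
\]
and substituting $\xi+\eta$, $\xi-\eta$ for $\xi$, $\eta$ gives the reverse
inequality. Hence $|\cdot|_E$ is euclidean. We give $W$ the dual euclidean
norm, also written $|\cdot|_E$.

\smallskip
\emph{Step 2: $\Lambda$ controls the first systole.}
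If $x\in W$ and $\omega$ is a closed $p$-form with
$\|\omega\|_\infty\le1$, then
\[
[x,\omega]\le|x|_E\,|\bar\omega|_E\le|x|_E\,|\omega|_z\le A\,|x|_E.
\]
Thus $\|x\|\le A|x|_E$ by \eqref{eq:comass}. Since $\Lambda\subset L_p$,
\begin{equation}\label{eq:first}
\stsys_p(g)\le A\,\lambda_1(\Lambda).
\end{equation}

\smallskip
\emph{Step 3: $\Lambda^*$ controls the other systoles.}
Let $\xi$ be a shortest nonzero vector of $\Lambda^*$, and let $\omega$ be
any closed $p$-form with $\bar\omega=\xi$. For the products $\beta$ of
Step~1 we have
\[
[h\cap\omega,\beta]=[x_\beta,\omega]=\xi(x_\beta).
\]
These numbers are integers because $\xi\in\Lambda^*$, and they are not all
zero because the $x_\beta$ span $W$. So $h\cap\omega\in H_q(X,\RR)$ is
admissible for $(k_2,\dots,k_m)$. If $\pi$ is a closed $q$-form with
$\|\pi\|_\infty\le1$, then
\[
[h\cap\omega,\pi]=\int_z\omega\wedge\pi\le|\omega|_z\,|\pi|_z
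\le A\,|\omega|_z.
\]
Thus $\|h\cap\omega\|\le A|\omega|_z$ by \eqref{eq:comass}. The induction
hypothesis now gives $\prod_{j\ge2}\stsys_{k_j}(g)\le BA|\omega|_z$. Taking
the infimum over $\omega$, we get
\begin{equation}\label{eq:rest}
\prod_{j=2}^m\stsys_{k_j}(g)\le BA\,\lambda_1(\Lambda^*).
\end{equation}

\smallskip
Multiplying \eqref{eq:first} by \eqref{eq:rest} and using \eqref{eq:Mink},
we obtain
\[
\prod_{j=1}^m\stsys_{k_j}(g)\le BA^2\,b_p
=\frac{k!}{k_1!\cdots k_m!}\;b_{k_1}\cdots b_{k_{m-1}}\vol_k(z).
\]
The infimum of $\vol_k(z)$ over all choices of $z$ is $\|h\|$, which
completes the induction.
\end{proof}

\begin{remark}
A short class in $L^p$ may be useless for the induction, since all its
products with the classes $\beta$ may vanish on $h$. This is the difficulty
that a short spanning set, and hence \eqref{eq:Ban}, resolves in \cite{BK}.
In $W^*$ the useless classes have been divided out, so any nonzero vector
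of $\Lambda^*$ will do. The price is that $\omega$ is only known to have
integer periods on $\Lambda$, so $h\cap\omega$ need not be integral even
when $h$ is. It is still admissible, and the next step asks for no more.
\end{remark}

\section{Inequalities based on integral classes}\label{sec:integral}

It remains to make two choices of $h$. Both rely on the following
observation.
\begin{quote}
If $h\in L_k$ pairs nontrivially with some product of real classes of
degrees $k_1,\dots,k_m$, then $h$ is admissible for $(k_1,\dots,k_m)$.
\end{quote}
Indeed, each $L^{k_j}$ spans $H^{k_j}(X,\RR)$, so by multilinearity $h$
pairs nontrivially with some product of integral classes. All such pairings
are integers by \eqref{eq:lattices}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $b_k>0$, there is a nonzero $h\in L_k$ with $\|h\|=\stsys_k(g)$. The
products span $H^k(X,\RR)$, so they cannot all vanish on $h$. Hence $h$ is
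admissible, and Theorem~\ref{thm:real} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:single}]
Let $h\in L_n$ be the fundamental class of a component of $X$ on which the
given product is nonzero. Then $h$ is admissible for $(p,\dots,p)$ and
$\|h\|\le\vol_n(g)$, so Theorem~\ref{thm:real} gives the claim.
\end{proof}

\begin{remark}
We do not claim that the remaining dependence on the Betti numbers is
optimal, and the multinomial coefficient is not sharp in general. For
$\mathbb{CP}^m$, Corollary~\ref{cor:single} gives the constant $(2m)!/2^m$,
whereas Gromov's optimal constant is $m!$, cf.\ \cite{GHK}.
\end{remark}

\end{document}
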